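\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rm}{R_{\min}}

\begin{document}

\title{The minimum number of recombinations in a large sample from the neutral coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ DNA sequences sampled from a neutral population with mutation rate $\theta$ and recombination rate $\rho$, under the infinite-sites assumption. We study two classical measures of the recombination visible in such data: the minimum number $\Rm$ of recombinations needed to explain the sample, and the four-gamete statistic $R_M$ of Hudson and Kaplan. Computing $\Rm$ is NP-hard in general. We prove that, almost surely for all large $n$, it is exactly the number of haplotypes minus the number of segregating sites minus one. We then show that $\Rm/(\log\log n)^2$ converges to an explicit random variable with mean $\theta^2(3+\theta)/12$. Finally, $R_M$ is equivalent to $2(1-\log 2)\,\theta\log\log n$ and is asymptotically normal, with an explicit variance. The proofs use an urn obtained by reversing time in the ancestral recombination graph.
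\end{abstract}

\noindent{\it MSC 2020 subject classifications:} Primary 60J90; secondary 92D10, 60J80, 60F05, 60F15.

\medskip
\noindent{\it Key words and phrases.} ancestral recombination graph -- infinite-sites model -- parsimony -- four-gamete test -- haplotype bound -- P\'olya urn -- clonal family.

\section{Introduction}

In this work, we study a sample of DNA sequences whose genealogy is the coalescent with recombination \cite{Hu,GM}. Backward in time, two ancestral lines merge when they find a common ancestor, and a line splits when its sequence was assembled from two parents. Each mutation affects a new site. Most recombinations leave no trace in the sample, and our purpose is to determine how many of them can be detected when the sample is large.

This question goes back to Hudson and Kaplan \cite{HK}. They showed that the mean number of recombinations in the ancestry of $n$ sequences grows like $\rho\log n$, and they introduced a lower bound $R_M$ which can be read from the data. No formula being available for the mean and the variance of $R_M$, they estimated both by simulation. The best possible lower bound is the minimum number $\Rm$ of recombinations over all histories which explain the data \cite{He,SH}. Its computation is NP-hard \cite{WZZ,BS}, and many bounds have been designed to approach it (see \cite{Gu}). The simplest is the haplotype bound of Myers and Griffiths \cite{MG}. Song, Wu and Gusfield \cite{SWG} observed numerically that refinements of this bound often match algorithmic upper bounds.

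Much less is known about the laws of these statistics. Myers \cite{My} obtained recursions for the probability that a recombination is detectable, given that exactly one occurred. Hayman, Ignatieva and Hein \cite{HIH} extended them to a fixed number of non-interacting recombinations between two loci. These results do not apply to large samples, where the number of recombinations is unbounded. A growth of order $\log\log n$ for the number of detectable events is part of the folklore of the subject (see \cite{SM} for a review of the area). To our knowledge, however, the order of magnitude of neither $R_M$ nor $\Rm$ has been established.

We obtain the asymptotic behaviour of both statistics for all fixed $\theta,\rho>0$. The order $\log\log n$ is correct for $R_M$, whose mean and variance we compute to first order. The optimal bound $\Rm$ is of the larger order $(\log\log n)^2$, and it eventually coincides with the unrefined haplotype bound.

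Our main tool is an urn which generates the sample forward in time. Without recombination, such urns are due to Hoppe \cite{Ho} and to Ethier and Griffiths \cite{EG}. Ours is the time reversal of the graph coming down from infinity studied by Pardoux and Salamat \cite{PS}. We divide its content into clonal families, and we count families by integrating the behaviour of a single one over the founding events, as is done for splitting trees in \cite{CL,CH}.

The orders of magnitude can be explained as follows. The urn reaches size $n$ near time $\log n$, and recombinations occur at a bounded rate. A mutation born at time $s$ keeps a frequency of order $e^{-s}$. Hence two mutations born at times $s$ and $s'$ are brought together by a recombination roughly when
\[
s+s'\leq\log\log n .
\]
The statistic $\Rm$ counts these pairs with a multiplicity, whereas $R_M$ can only use pairs which span disjoint intervals.

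Section \ref{sec:model} describes the model, and Section \ref{sec:main} states the results. The urn is constructed in Section \ref{sec:urn}. Section \ref{sec:exact} proves that the haplotype bound is exact. In Section \ref{sec:comp}, we compare the two statistics with functionals of the mutation process, which are then analysed in Sections \ref{sec:HK} and \ref{sec:min}.

\section{The coalescent with recombination and parsimonious histories}
\label{sec:model}

The sequence is the interval $(0,1)$. A \emph{haplotype} is a finite subset of $(0,1)$, namely the set of sites carrying a mutation. The \emph{crossover} of two haplotypes at the breakpoint $u$ is
\[
g\bowtie_u g'=\big(g\cap(0,u]\big)\cup\big(g'\cap(u,1)\big).
\]
We fix $\theta,\rho>0$ and a law $\nu$ on $(0,1)$ whose density is bounded away from zero. The standard model corresponds to the uniform law.

The \emph{ancestral recombination graph} (ARG) starts from $n\geq2$ lines and runs backward in time. Each pair of lines merges at rate $1$. Each line splits at rate $\rho/2$ into a left and a right parent, with a breakpoint of law $\nu$. Each line receives mutations at rate $\theta/2$, at uniform sites. The graph is stopped when a single line remains, which happens almost surely. This line is given the haplotype $\emptyset$. Going forward in time, a mutation adds its site to the haplotype of the line, and a line with two parents receives their crossover. The haplotypes of the $n$ initial lines form the \emph{$n$-sample}.

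The ancestry of $j\leq n$ of these lines is again an ARG. So $j$ members of an $n$-sample form a $j$-sample, up to sites carried by all of them. Such sites play no role below. We can thus consider an infinite sequence $(X_i)_{i\geq1}$ whose first $n$ terms form an $n$-sample in this sense, for every $n$. We set
\[
\X_n=\{X_1,\dots,X_n\},\qquad p(x)=\lim_{n\to\infty}\frac1n\,\mathrm{Card}\{i\leq n: x\in X_i\}.
\]
Corollary \ref{cor:mu} constructs such a sequence and shows that these limits exist. The joint law of the quantities we study does not depend on the construction.

Let $\X$ be a finite non-empty set of haplotypes. We write $H(\X)$ for its cardinality and $S(\X)$ for its number of \emph{segregating sites}, that is, of sites carried by some but not all of its members. A \emph{history} of $\X$ is a finite list of haplotypes containing $\X$, in which each term but the first is obtained either as a crossover of two earlier terms, or from an earlier term by changing the state of one site. Each site may be changed at most once. The least number of crossovers in a history is $\Rm(\X)$.

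Two sites $x<y$ are \emph{incompatible} if $(\mathbf 1_{x\in g},\mathbf 1_{y\in g})$ takes all four values as $g$ ranges over $\X$. The Hudson--Kaplan statistic $R_M(\X)$ is the largest number of disjoint open intervals $(x,y)$ with incompatible endpoints. Both $\Rm$ and $R_M$ are nondecreasing in $\X$. We write $\Rm(n)$, $R_M(n)$, $H_n$ and $S_n$ for the values at $\X_n$.

\begin{lem}[Haplotype bound \cite{MG}]
\label{lem:hap}
We have $\Rm(\X)\geq H(\X)-S(\X)-1$.
\end{lem}
\begin{proof}
Restrict all terms of a history to the segregating sites of $\X$. At least $H(\X)-1$ steps produce a restriction not seen before, and at most $S(\X)$ of them are mutations.
\end{proof}

In the sequel, $C$ and $c$ are positive constants which may change from line to line. They depend only on $\theta,\rho,\nu$ and on the indicated subscripts.

\section{Statement of main results}
\label{sec:main}

\begin{thm}
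\label{thm:exact}
Almost surely, for all $n$ large enough,
\[
\Rm(n)=H_n-S_n-1 .
\]
Moreover, the minimum is attained by a history which contains only sampled haplotypes and starts from the ancestral state at every segregating site.
\end{thm}

\begin{thm}
\label{thm:min}
Almost surely and in $L^q$ for all $q<\infty$,
\[
\frac{\Rm(n)}{(\log\log n)^2}\underset{n\to\infty}{\longrightarrow}
Z:=\theta^2\Big(\frac14+\sum_x x(1-x)\,p(x)\big(1-p(x)\big)\Big).
\]
The random variable $Z$ is not constant, and $\E Z=\theta^2(3+\theta)/12$.
\end{thm}

\begin{thm}
\label{thm:HK}
Let $\Lambda=\log\log n$, and set
\[
\kappa=2-2\log2\approx0.614,\qquad \sigma^2=24-42\log2+12(\log2)^2\approx0.653 .
\]
Then $R_M(n)/\Lambda\to\kappa\theta$ almost surely. Moreover,
\[
\E R_M(n)=\kappa\theta\Lambda+O\big((\log\Lambda)^2\big),\qquad
\mathrm{Var}\,R_M(n)\sim\sigma^2\theta\Lambda,
\]
and $(R_M(n)-\kappa\theta\Lambda)/\sqrt{\sigma^2\theta\Lambda}$ converges in distribution to a standard normal variable.
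\end{thm}

\begin{rem}
The constants $\kappa$, $\sigma^2$ and $\E Z$ depend neither on $\rho$ nor on $\nu$. To first order, the mean number of detectable recombinations is therefore governed by the mutation rate alone. Since $\log\log n$ grows very slowly, these limits should not be read as numerical approximations for current sample sizes.
\end{rem}

\section{Construction of the sample from an urn}
\label{sec:urn}

\subsection{Time reversal of the ancestral recombination graph}

Set $h(1)=0$ and, for $k\geq2$,
\[
h(k)=\sum_{j=0}^{k-2}\frac{j!}{\rho^j},\qquad
\beta_k=\frac{\rho\,h(k+1)}{h(k)},\qquad r_k=\frac{(k-1)h(k-1)}{h(k)} .
\]
We have $\rho(h(k+1)-h(k))=(k-1)(h(k)-h(k-1))$ and $h(k)\sim(k-2)!/\rho^{k-2}$. Hence
\begin{equation}
\label{eq:rates}
\beta_k+r_k=k-1+\rho,\qquad r_k\to\rho,\qquad r_2=0,\qquad \inf_{k\geq3}r_k>0 .
\end{equation}
The urn starts with two balls of haplotype $\emptyset$. When it contains $k$ balls, it makes three kinds of transitions.
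\begin{itemize}
\item \emph{Duplication}, at rate $\beta_k$: a copy of a uniformly chosen ball is added.
\item \emph{Mutation}, at rate $\theta$: a uniformly chosen ball $g$ is replaced by $g\cup\{x\}$, where $x$ is uniform.
\item \emph{Recombination}, at rate $r_k$: a uniformly chosen ordered pair $(g,g')$ of distinct balls is replaced by one ball $g\bowtie_u g'$, where $u$ has law $\nu$.
\end{itemize}
Let $N_t$ be the number of balls at time $t$, and let $\tau_n=\sup\{t:N_t=n\}$.

\begin{prop}
\label{prop:urn}
Almost surely $N_t\to\infty$. The content of the urn just before $\tau_n$, listed in uniform random order, is an $n$-sample.
\end{prop}
\begin{proof}
Observed at its successive events, the number of lines of the ARG is a Markov chain with transition matrix $\Pi$. From $k$, it goes to $k-1$, $k$ or $k+1$ with probabilities proportional to $k-1$, $\theta$ and $\rho$. By \eqref{eq:rates}, the size of the urn at its successive transitions is a chain with matrix $\Pi(k,k')h(k')/h(k)$. The first chain reaches $1$ almost surely, so
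\begin{equation}
\label{eq:hit}
\P_k(N\text{ hits }j)=h(j)/h(k),\qquad 2\leq j\leq k,
\end{equation}
where the subscript indicates the initial size. In particular $N$ is transient.

Consider a path $k_0=2,k_1,\dots,k_m=n$ in $\{2,3,\dots\}$. The probability that it is the path of the urn up to its last visit to $n$ equals $\prod_i\Pi(k_{i-1},k_i)$, up to a factor depending only on $n$. A birth and death chain is reversible, so the same holds with $\Pi(2,1)\prod_i\Pi(k_i,k_{i-1})$. This is the probability that the ARG follows the reversed path and then stops. Two proportional probability measures are equal, so the two paths have the same law.

Now condition on the path, and label the lines of the ARG between any two successive events by an independent uniform permutation. The parent relations between successive stages are then independent, and each is invariant under relabelling of the older stage. So the older line, or ordered pair of older lines, involved in an event is uniform and independent of the older part of the graph. Read forward in time, a merger is a duplication and a split is a recombination. These are the rules of the urn.
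\end{proof}

We call \emph{events} of the urn its mutations and recombinations, and we denote their times by $t_1<t_2<\cdots$. The balls removed at an event are its \emph{parents}. Events have bounded intensity, so that for every measurable $\varphi\geq0$,
\begin{equation}
\label{eq:campbell}
\E\sum_{i\geq1}\varphi(t_i)\leq C\int_0^\infty\varphi(s)\,ds .
\end{equation}
The indices $a,b,d$ are reserved for mutations, and $x_a$ is the site of $a$. The points $(t_a,x_a)$ form a Poisson process with intensity $\theta\,dt\,dx$, independent of $N$.

\begin{lem}
\label{lem:size}
For $\gamma\in(0,1]$, we have $\E_k\int_0^\infty N_s^{-\gamma}ds\leq C_\gamma k^{-\gamma}$. Moreover, the variables
\[
I=\int_0^\infty\frac{ds}{N_s},\qquad \sum_aN_{t_a}^{-\gamma},\qquad \Xi=\sup_{t\geq0}|\log N_t-t|
\]
have exponentially decaying tails.
\end{lem}
\begin{proof}
Once $j$ is reached, the total time spent there is exponential with parameter $\beta_j(1-h(j)/h(j+1))\geq cj$. Since $h(k)/k^2$ is eventually increasing, \eqref{eq:hit} is at most $Cj^2/k^2$. The expectation is thus bounded by
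\[
C\sum_{j\geq k}j^{-1-\gamma}+Ck^{-2}\sum_{j<k}j^{1-\gamma}\leq C_\gamma k^{-\gamma}.
\]
The first two variables are additive functionals with jumps at most $1$, whose means are bounded by some $B$ uniformly in the initial size. By Markov's inequality and the strong Markov property, they exceed $j(2B+1)$ with probability at most $2^{-j}$.

By \eqref{eq:rates}, the generator of $N$ maps the function $k+\rho$ to at most $k+\rho$, and the function $1/k$ to at most $-1/k+C/k^2$. Hence
\[
e^{-t}(N_t+\rho)\qquad\text{and}\qquad \frac{e^t}{N_t}\exp\Big(-C\int_0^t\frac{ds}{N_s}\Big)
\]
are supermartingales. The maximal inequality gives $\P(\Xi>y)\leq Ce^{-y}+e^{-y/2}+\P(CI>y/2)$.
\end{proof}

\subsection{Clonal families}

The ball created at the $i$th event and its descendants by duplication form the \emph{clone} $i$. The two initial balls found the clone $0$, born at $t_0=0$. All balls of the clone $i$ have the same haplotype $g_i$, and different clones may share a haplotype. We write $f_i(t)$ for the proportion of balls belonging to the clone $i$ at time $t$, with $f_i(t)=0$ for $t<t_i$. For a mutation $a$, we have $g_a=B_a\cup\{x_a\}$, where the \emph{background} $B_a$ is the haplotype of the parent. Finally, let
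\[
K(s)=\mathrm{Card}\{i:t_i\leq s\},\qquad M(s)=\mathrm{Card}\{a:t_a\leq s\},\qquad \A(s)=\{g_i:t_i\leq s\}.
\]
The process $K-1$ is dominated by a Poisson process, so $K(s)=O(s)$ almost surely.

\begin{lem}
\label{lem:clone}
The process $(f_i(t))_{t\geq t_i}$ is a supermartingale. For $i\geq1$, conditionally on the past up to $t_i$ and on $N_{t_i}=k$, we have for $y>0$ and $\delta\geq0$,
\[
\P\Big(\sup_tf_i(t)\geq\frac yk\Big)\leq\frac1y,\qquad
\P\Big(\inf_{t\geq t_i}f_i(t)\leq\frac\delta k\Big)\leq C\Big(\sqrt\delta+\frac1k\Big).
\]
\end{lem}
\begin{proof}
When the urn has size $j$, a duplication preserves the mean of $f_i$. A mutation multiplies it by $1-1/j$, and a recombination by $(j-2)/(j-1)$. This gives the supermartingale property and the first bound.

Let $m$ denote the size of the clone. Set $\Phi(0,j)=0$ and
\[
\Phi(m,j)=\frac{\Gamma(m-\frac12)\,\Gamma(j)}{\Gamma(m)\,\Gamma(j-\frac12)},\qquad 1\leq m\leq j,
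\]
which lies between $c\sqrt{j/m}$ and $C\sqrt{j/m}$. A duplication multiplies $\Phi$ on average by
\[
\frac{j}{j-1/2}\Big(\frac mj\cdot\frac{m-1/2}{m}+1-\frac mj\Big)=1 .
\]
An event with no parent in the clone does not increase $\Phi$. The other events occur at rate at most $Cm/j$, and multiply $\Phi$ by at most $1+C/m$. So $\Phi\exp(-C\int_{t_i}^tds/N_s)$ is a supermartingale, whose initial value is at most $C\sqrt k$.

Let $I'=\int_{t_i}^\infty ds/N_s$, which has mean at most $C/k$ by Lemma \ref{lem:size}. By the maximal inequality, the probability that $I'\leq1$ and that $f_i$ visits $(0,2\delta/k]$ is at most $C\sqrt\delta$. The clone can die only when $m\leq2$, hence at rate at most $C/N_s$. So it dies with probability at most $C\,\E I'$. Together with $\P(I'>1)\leq C/k$, this proves the second bound for $\delta>0$, and the case $\delta=0$ follows.
\end{proof}

We write $f_i(\infty)$ for the almost sure limit of $f_i(t)$.

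\begin{cor}
\label{cor:mu}
Almost surely, for all but finitely many $i$,
\begin{equation}
\label{eq:freq}
e^{-5t_i/4}\leq f_i(t)\leq e^{-3t_i/4}\qquad\text{for all }t\geq t_i .
\end{equation}
The empirical law of the haplotypes in the urn converges in total variation to $\mu=\sum_if_i(\infty)\delta_{g_i}$. If $X_1,X_2,\dots$ are i.i.d.\ with law $\mu$ given the urn, then $(X_1,\dots,X_j)$ is a $j$-sample for every $j$, up to sites carried by all its members.
\end{cor}
\begin{proof}
When $|\log N_{t_i}-t_i|\leq t_i/8$, Lemma \ref{lem:clone} shows that \eqref{eq:freq} fails with conditional probability at most $Ce^{-t_i/16}$. Since $\Xi<\infty$, the first claim follows from \eqref{eq:campbell}. Thus $\sum_i\sup_tf_i(t)<\infty$, and dominated convergence gives the second claim. Finally, $j$ balls drawn without replacement just before $\tau_n$ form a $j$-sample by Proposition \ref{prop:urn}, and it remains to let $n\to\infty$.
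\end{proof}

From now on, $(X_i)_{i\geq1}$ is this sequence, so that $p(x)=\mu\{g:x\in g\}$.

We also need the proportion $p_d(t)$ of balls carrying the site $x_d$, which converges to $p(x_d)$. As far as this site is concerned, a recombination removes one uniformly chosen ball, and later mutations have no effect. So $(p_d(t))_{t\geq t_d}$ is a martingale started from $1/N_{t_d}$. This remains true conditionally on the $\sigma$-field $\mathcal G$ generated by the times and kinds of all transitions. In particular,
\begin{equation}
\label{eq:site}
\E[p(x_d)\mid\mathcal G]=\P(x_d\in g_i\mid\mathcal G)=1/N_{t_d}\qquad\text{for }i>d .
\end{equation}
Let $p_d^*=\sup_tp_d(t)$. The maximal inequality gives $\E[\sqrt{p_d^*}\mid\mathcal G]\leq2N_{t_d}^{-1/2}$. By Lemma \ref{lem:size},
\begin{equation}
\label{eq:sqrt}
\sum_d\sqrt{p_d^*}<\infty\qquad\text{almost surely.}
\end{equation}

\section{Exactness of the haplotype bound}
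\label{sec:exact}

Subsection \ref{ssec:rank} shows that the parents of an event belong to clones much older than the event itself. Theorem \ref{thm:exact} is deduced in Subsection \ref{ssec:exact}.

\subsection{The rank of an event}
\label{ssec:rank}

\begin{lem}
\label{lem:good}
For $\ell\geq1$, the following properties hold with probability at least $1-Ce^{-c\ell}$.
\begin{itemize}
\item[(a)] $\Xi\leq\ell$.
\item[(b)] $K(s)\leq C(s+\ell)$ for all $s\geq0$.
\item[(c)] $f_i(t)\leq(1+t_i)^2e^{2\ell-t_i}$ for all $i$ and $t$.
\item[(d)] No clone born after time $2\ell$ ever dies.
\end{itemize}
\end{lem}
\begin{proof}
Property (a) comes from Lemma \ref{lem:size}, and (b) from the maximal inequality for the exponential martingale of a Poisson process. Under (a), we have $N_{t_i}\geq e^{t_i-\ell}$. Given this inequality, Lemma \ref{lem:clone} shows that the clone $i\geq1$ violates (c) with probability at most $e^{-\ell}(1+t_i)^{-2}$, and dies with probability at most $Ce^{\ell-t_i}$. We conclude by \eqref{eq:campbell}.
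\end{proof}

The \emph{rank} of a mutation whose parent lies in the clone $i$ is $t_i$. The rank of a recombination whose parents lie in the clones $i$ and $j$ is $t_i+t_j$. Let $Y(T)$ be the largest rank of an event occurring by time $T$, with $Y(T)=0$ if there is none.

\begin{prop}
\label{prop:rank}
For $T\geq1$ and $y\geq\ell\geq1$,
\begin{equation}
\label{eq:rank1}
\P(Y(T)>y)\leq Ce^{-c\ell}+CTy^6e^{4\ell-y}.
\end{equation}
Consequently,
\begin{equation}
\label{eq:rank2}
\P(Y(T)>y)\leq CTe^{-cy}\qquad\text{for all }y\geq0,
\end{equation}
and $Y(T)=O(\log T)$ almost surely.
\end{prop}
\begin{proof}
At time $t$, events of rank greater than $y$ occur at rate at most
\[
C\sum_{t_i>y}f_i(t)+C\sum_{t_i+t_j>y}f_i(t)f_j(t).
\]
Stop the urn at the first time when (b) or (c) fails. Before this time, for $z\geq y$, at most $Cz^2$ pairs satisfy $z<t_i+t_j\leq z+1$, and each contributes at most $Cz^4e^{4\ell-z}$. The first sum is treated in the same way. Summing over $z=y,y+1,\dots$ bounds the rate by $Cy^6e^{4\ell-y}$, which proves \eqref{eq:rank1}. Taking $\ell=y/5$ gives \eqref{eq:rank2}. The last claim follows from the Borel--Cantelli lemma along integer times and the monotonicity of $Y$.
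\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
\label{ssec:exact}

Some early clones may die, and their haplotypes could then be missing from the sample. The next lemma shows that recombination restores them. Let
\[
F=\{x:p(x)=1\},\qquad\mathcal S=\{x:0<p(x)<1\}.
\]
The set $F$ is finite, since it is contained in any atom of $\mu$.

\begin{lem}
\label{lem:atoms}
Almost surely, the atoms of $\mu$ are exactly the sets $F\cup A$, where $A$ is a finite subset of $\mathcal S$.
\end{lem}
\begin{proof}
Every atom is of this form. For the converse, we first show that the set of atoms is stable under crossovers. Fix $i\neq j$ and an interval $J$ with rational endpoints. Recombinations with left parent in the clone $i$, right parent in the clone $j$ and breakpoint in $J$ occur at rate at least $r_{N_t}\nu(J)f_i(t)f_j(t)$. On $\{f_i(\infty)f_j(\infty)>0\}$ this rate has an infinite integral, so there are almost surely infinitely many such events. By \eqref{eq:freq}, one of them founds a clone with positive limiting frequency. Since $u\mapsto g_i\bowtie_ug_j$ is a right-continuous step function, the stability follows.

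Now let $g$ be an atom and $x\in\mathcal S$. By definition of $\mathcal S$, some atom $g'$ differs from $g$ at $x$. If $u<x$ is close enough to $x$, the atom $(g\bowtie_ug')\bowtie_xg$ differs from $g$ exactly at $x$. Any set $F\cup A$ is reached after finitely many such changes.
\end{proof}

\begin{lem}
\label{lem:sample}
Almost surely, for all $n$ large enough,
\[
\big\{g_i:\ t_i\leq\tfrac12\log n,\ f_i(\infty)>0\big\}\subset\X_n\subset\A(2\log n).
\]
\end{lem}
\begin{proof}
We condition on the urn and use \eqref{eq:freq}. For large $n$, the set on the left has $O(\log n)$ members, each of $\mu$-mass at least $n^{-5/8}$. One of them is missing from $\X_n$ with probability $O(e^{-n^{3/8}}\log n)$. Moreover, $X_n\notin\A(2\log n)$ has probability at most $\sum_{t_i>2\log n}f_i(\infty)=O(n^{-3/2}\log n)$. Both bounds are summable. The finitely many exceptional terms $X_m$ belong to $\A(2\log n)$ when $n$ is large.
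\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Set $\bar g=F\cup(g\cap\mathcal S)$. This map commutes with crossovers and fixes the atoms of $\mu$. By Lemma \ref{lem:atoms}, each $\bar g_i$ is an atom, so it is eventually sampled. Only finitely many clones have $f_i(\infty)=0$. Hence, by Lemma \ref{lem:sample} and Proposition \ref{prop:rank}, almost surely for all large $n$,
\[
\bar g_i\in\X_n\ \text{ whenever }t_i\leq\tfrac12\log n,\qquad
\X_n\subset\A(2\log n),\qquad Y(2\log n)\leq\tfrac12\log n .
\]
For $g\in\X_n$, let $i(g)$ be the least $i$ such that $\bar g_i=g$. Then $t_{i(g)}\leq2\log n$. List $\X_n$ in increasing order of $i(g)$. The first term is $\bar g_0=F$.

Let $g$ be another term, and let $j$ be the clone of a parent of the event $i(g)$. Then $t_j\leq\frac12\log n$, so $\bar g_j$ belongs to the list, and it comes before $g$. If the event is a recombination, $g$ is thus a crossover of two earlier terms. If it is a mutation $a$, then $g\neq\bar g_j$ by minimality of $i(g)$. So $g=\bar g_j\cup\{x_a\}$, and $x_a$ segregates in $\X_n$.

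The list is therefore a history with $H_n-1$ steps. Its mutations concern distinct segregating sites. Every segregating site is concerned, because a crossover creates no new site. So the history has exactly $H_n-S_n-1$ crossovers, and it is optimal by Lemma \ref{lem:hap}.
\end{proof}

\section{Comparison with functionals of the mutation process}
\label{sec:comp}

For $y\geq0$, let $\mathcal P(y)$ be the set of pairs of mutations $(a,b)$ such that $x_a<x_b$ and $t_a+t_b\leq y$. Let $G(y)$ be the largest number of disjoint intervals $(x_a,x_b)$ with $(a,b)\in\mathcal P(y)$. We also set
\[
U(y)=\sum_{(a,b)\in\mathcal P(y)}w(a,b),\qquad
w(a,b)=1+\mathrm{Card}\big((B_a\triangle B_b)\cap(x_a,x_b)\big).
\]
The weight has the following meaning. For $x_a\leq u<x_b$,
\begin{equation}
\label{eq:cross}
g_a\bowtie_ug_b=\{x_a,x_b\}\cup(B_a\bowtie_uB_b),
\end{equation}
and this haplotype takes exactly $w(a,b)$ values as $u$ ranges over $[x_a,x_b)$.

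We use two elementary observations. Let $V(T)$ be the number of members of $\A(T)$ which first appear through a recombination. Listing $\A(T)$ by order of appearance gives a history, so
\begin{equation}
\label{eq:V}
\Rm(\A(T))\leq V(T).
\end{equation}
Next, a site $x_a$ which belongs to an incompatible pair of $\A(T)$ is carried by two distinct haplotypes. It was therefore carried by a parent of some event occurring by time $T$, and the clone of this parent was not born before $t_a$. Thus
\begin{equation}
\label{eq:inc}
x_a\text{ belongs to an incompatible pair of }\A(T)\quad\Longrightarrow\quad t_a\leq Y(T).
\end{equation}

\subsection{Two-sided bounds}

Let $L$ be a large real number and $\ell=(\log L)^2$. A clone, a mutation or its site is called \emph{early} if it is born by time $5\ell$, and \emph{late} otherwise. Let $\Omega_L$ be the set of outcomes for which (a)--(d) hold, together with the following properties.
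\begin{itemize}
\item[(e)] $Y(e^{L+2})\leq L+5\ell$ and $Y(2L)\leq5\ell$.
\item[(f)] The sites born by time $L$ are at mutual distances at least $e^{-\ell}$.
\item[(g)] For all late mutations $a\neq b$ with $t_a+t_b\leq L-6\ell$, and every interval $J\subset(0,1)$ of length at least $e^{-\ell}$, some recombination during $(L,e^{L-2}]$ has its left parent in the clone $a$, its right parent in the clone $b$ and its breakpoint in $J$.
\end{itemize}

\begin{lem}
\label{lem:omega}
We have $\P(\Omega_L^c)\leq Ce^{-c\ell}$.
\end{lem}
\begin{proof}
Powers of $L$ are negligible with respect to $e^{c\ell}$. So (e) follows from \eqref{eq:rank1}. Property (f) fails with probability at most $CL^2e^{-\ell}$.

By Lemma \ref{lem:clone} with $\delta=e^{-\ell}$ and by \eqref{eq:campbell}, outside a set of probability $Ce^{-c\ell}$, we have (a) and
\[
f_a(t)\geq e^{-t_a-2\ell}\qquad\text{for all }t\geq t_a,\text{ whenever }5\ell<t_a\leq L .
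\]
Condition on the past at time $L$, and fix $a,b$ as in (g). Cut $(0,1)$ into $\lceil3e^\ell\rceil$ equal intervals and fix one of them. As long as $N_t\geq3$ and the above bounds hold, the required recombination occurs with a breakpoint in this interval at rate at least
\[
c\,e^{-\ell}e^{-t_a-t_b-4\ell}\geq c\,e^{\ell-L}.
\]
So the probability that these conditions hold throughout $(L,e^{L-2}]$ and that it does not occur is at most $\exp(-ce^\ell)$. We sum over the intervals and over the pairs, whose mean number is $O(L^2)$. This proves (g), since $J$ contains one of these intervals.
\end{proof}

\begin{prop}
\label{prop:comp}
Let $\A_L^-=\{g_i:2\ell<t_i\leq e^{L-2}\}$ and $\A_L^+=\A(e^{L+2})$. On $\Omega_L$, every non-empty set $\X$ with $\A_L^-\subset\X\subset\A_L^+$ satisfies
\begin{align*}
G(L-6\ell)-C\ell&\leq R_M(\X)\leq G(L+5\ell)+C\ell,\\
U(L-6\ell)-CL\ell^2&\leq\Rm(\X)\leq U(L+5\ell)+CL\ell^4 .
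\end{align*}
\end{prop}
\begin{proof}
By (b), there are at most $C\ell$ early clones, and at most $CL$ clones are born by time $2L$. By (e), all parents of the events occurring by time $2L$ lie in early clones. In particular, if $t_a\leq2L$, the background $B_a$ contains only early sites. We take $L$ so large that $5\ell\leq L$.

\medskip
\noindent{\bf Step 1: Lower bound on $R_M$.}
Let $(a,b)\in\mathcal P(L-6\ell)$ with $a$ and $b$ late. By (f) and (g), the set $\A_L^-$ contains $g_a$, $g_b$, $g_a\bowtie_ug_b$ and $g_b\bowtie_{u'}g_a$ for some $u,u'\in(x_a,x_b)$. Their states at $(x_a,x_b)$ are $(1,0)$, $(0,1)$, $(1,1)$ and $(0,0)$, so these sites are incompatible. In a family of disjoint intervals, at most $C\ell$ have an early endpoint. The bound follows.

\medskip
\noindent{\bf Step 2: Upper bound on $R_M$.}
Let $x_a,x_b$ be late sites which are incompatible in $\A_L^+$. By \eqref{eq:inc} and (e), we have $t_a,t_b\leq2L$. Consider the first ball which carries both sites. If it were created by a mutation, this mutation would be $a$ or $b$, and its background would contain a late site, which is excluded. So it is created by a recombination, with one parent carrying $x_a$ and the other carrying $x_b$. The rank of this event is at least $t_a+t_b$, whence $t_a+t_b\leq L+5\ell$. We conclude as in Step 1.

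\medskip
\noindent{\bf Step 3: Lower bound on $\Rm$.}
Let $(a,b)$ be as in Step 1. By (f), each of the $w(a,b)$ values of \eqref{eq:cross} is taken on an interval of length at least $e^{-\ell}$. By (g), it belongs to $\A_L^-$. Its late sites are exactly $x_a$ and $x_b$, so different pairs give different haplotypes. None of them is of the form $g_d$. Indeed, $x_d$ is the most recent site of $g_d$, which would force $d\in\{a,b\}$, whereas $g_a$ and $g_b$ have only one late site.

The pairs of $\mathcal P(L-6\ell)$ which contain an early mutation have total weight at most $CL\ell^2$. Counting also the haplotypes $g_d$, which are distinct, we get
\[
H(\A_L^-)\geq M(e^{L-2})-M(2\ell)+U(L-6\ell)-CL\ell^2 .
\]
Since $S(\A_L^-)\leq M(e^{L-2})$, the bound follows from Lemma \ref{lem:hap} and monotonicity.

\medskip
\noindent{\bf Step 4: Upper bound on $\Rm$.}
By \eqref{eq:V} and (e), it is enough to count the haplotypes $g_i\bowtie_ug_j$ with $t_i+t_j\leq L+5\ell$. Let $\mathcal D$ be the set of all crossovers of two members of $\A(5\ell)$. It contains $\A(5\ell)$ and has at most $C\ell^3$ members. A clone born by time $2L$ either has its haplotype in $\mathcal D$, or is a mutation with background in $\mathcal D$. All these haplotypes have at most $C\ell$ sites. So there are at most $CL\ell^4$ crossovers, in either order, between a member of $\mathcal D$ and a member of $\A(2L)$.

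Suppose that $g_i\bowtie_ug_j$ is not one of them. Then $i$ and $j$ are mutations, say $a$ and $b$. Moreover $x_a\leq u<x_b$, since otherwise $g_a$ or $g_b$ could be replaced by its background without changing the crossover. By \eqref{eq:cross}, there are at most $U(L+5\ell)$ such haplotypes.
\end{proof}

This proposition is applied in two ways. For almost sure statements, we take $L=\lfloor\log\log n\rfloor$. By Lemma \ref{lem:omega} and the Borel--Cantelli lemma, $\Omega_L$ holds for all large integers $L$. By Lemma \ref{lem:sample} and \eqref{eq:freq},
\begin{equation}
\label{eq:as}
\text{almost surely, the bounds of Proposition \ref{prop:comp} hold for }\X_n\text{ when }n\text{ is large.}
\end{equation}
For statements on laws, we take $L=\Lambda=\log\log n$ and use the set $\X_n'$ of haplotypes present in the urn just before $\tau_n$. Its statistics have the same law as those of $\X_n$, by Proposition \ref{prop:urn}. Since $|\tau_n-\log n|\leq\Xi$, properties (a) and (d) give, for large $n$,
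\begin{equation}
\label{eq:law}
\A_\Lambda^-\subset\X_n'\subset\A_\Lambda^+\qquad\text{on }\Omega_\Lambda .
\end{equation}

\subsection{Uniform bounds on the moments}

\begin{lem}
\label{lem:mom}
For $q\geq1$ and $\Lambda\geq1$, we have $\|R_M(n)\|_q\leq C_q\Lambda$ and $\|\Rm(n)\|_q\leq C_q\Lambda^2$.
\end{lem}
\begin{proof}
Let $Y^*=Y(\tau_n)$ and $Q(y)=\sum_{t_i\leq y}(1+|g_i|)$, where $|g|$ is the number of sites of $g$. An ordered pair $(g,g')$ has at most $(1+|g|)(1+|g'|)$ crossovers. So \eqref{eq:inc} and \eqref{eq:V} give
\[
R_M(\X_n')\leq Q(Y^*),\qquad\Rm(\X_n')\leq Q(Y^*)^2 .
\]
By \eqref{eq:site} and Minkowski's inequality,
\[
\E[Q(y)^q\mid\mathcal G]^{1/q}\leq K(y)\Big(2+\sum_dN_{t_d}^{-1/q}\Big).
\]
Lemma \ref{lem:size} and the Cauchy--Schwarz inequality yield $\|Q(y)\|_q\leq C_qy$ for $y\geq1$. Next, by \eqref{eq:rank2},
\[
\P(Y^*>y)\leq\P(\Xi>y)+\P\big(Y(y+\log n)>y\big)\leq Ce^{\Lambda-cy}.
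\]
Therefore
\[
\|Q(Y^*)\|_q\leq\sum_{j\geq0}\|Q((j+1)\Lambda)\|_{2q}\,\P(Y^*\geq j\Lambda)^{1/(2q)}\leq C_q\Lambda .\qedhere
\]
\end{proof}

\section{Asymptotic behaviour of the Hudson--Kaplan statistic}
\label{sec:HK}

The variable $G(y)$ depends only on the Poisson process of mutations. We compute it by reading the sequence from left to right.

\begin{prop}
\label{prop:G}
As $y\to\infty$,
\[
\E G(y)=\kappa\theta y+O(1),\qquad\mathrm{Var}\,G(y)\sim\sigma^2\theta y,\qquad\|G(y)-\kappa\theta y\|_4=O(\sqrt y).
\]
Moreover, $(G(y)-\kappa\theta y)/\sqrt{\sigma^2\theta y}$ is asymptotically standard normal, and $G(y)/y\to\kappa\theta$ almost surely.
\end{prop}
\begin{proof}
{\bf Step 1: A Markov process.}
For $t_a\leq y$, the points $(\theta yx_a,\,t_a/y)$ form a Poisson process of rate $1$ on $(0,\theta y)$ with independent uniform marks. Two points span an admissible interval when their marks sum to at most $1$. A largest family of disjoint intervals is obtained greedily, by always choosing the available interval which ends first.

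Let $m$ be the smallest mark seen since the right endpoint of the last chosen interval, this endpoint included. Initially $m=1$. When a mark $v$ arrives and $v\leq1-m$, an interval is chosen and $m$ becomes $v$. Otherwise $m$ becomes $m\wedge v$. So the process $(m_z)_{z\geq0}$ jumps from $m$ to $v$ at rate $\mathbf 1_{v\leq m\vee(1-m)}\,dv$. If $\widehat G_z$ is the number of intervals chosen up to $z$, then $G(y)$ has the law of $\widehat G_{\theta y}$.

A mark smaller than $1/2$ always becomes the new state, so the process is uniformly ergodic. Its invariant density is
\[
\pi(m)=\frac1{1-m}\ \text{ for }m\leq\tfrac12,\qquad\pi(m)=\frac{1-m}{m^2}\ \text{ for }m\geq\tfrac12 .
\]
Indeed, $\pi$ has mass $1$, and the balance equation reads
\[
\big(m\vee(1-m)\big)\pi(m)=\int_0^1\mathbf 1_{v\vee(1-v)\geq m}\,\pi(v)\,dv .
\]
Both sides equal $1$ for $m\leq1/2$, and $(1-m)/m$ for $m\geq1/2$.

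\medskip
\noindent{\bf Step 2: A martingale.}
Define a bounded function $\varphi$ and its primitive $\Psi(m)=\int_0^m\varphi$ by
\[
\begin{array}{lll}
\varphi(m)=2-\dfrac1{1-m}-\log(1-m),\quad&\Psi(m)=3m+(2-m)\log(1-m),\quad&m\leq\frac12,\\[8pt]
\varphi(m)=-\log m,&\Psi(m)=\kappa-1+m-m\log m,&m\geq\frac12 .
\end{array}
\]
The two expressions of $\Psi(1/2)$ agree because $\kappa=2-2\log2$. Substitution gives, for all $m$,
\begin{equation}
\label{eq:poisson}
1-m+\int_0^{m\vee(1-m)}\big(\varphi(v)-\varphi(m)\big)\,dv=\kappa .
\end{equation}
Hence $W_z=\widehat G_z+\varphi(m_z)-\kappa z$ is a martingale started from $0$, which gives the mean. Its jumps are bounded and occur at rate at most $1$, so $\|W_z\|_4=O(\sqrt z)$ by the Burkholder--Davis--Gundy inequality. The almost sure convergence follows from the Borel--Cantelli lemma along the integers and the monotonicity of $G$.

\medskip
\noindent{\bf Step 3: The variance.}
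Let $m$ have density $\pi$. Let $m'$ be the state after one more mark, and let $\chi$ be the indicator that this mark ends a chosen interval. By the ergodic theorem, $\langle W\rangle_z/z$ converges almost surely and in $L^1$ to
\[
s^2=\E\big[(\chi+\varphi(m')-\varphi(m))^2\big].
\]
The variance estimate and the asymptotic normality then follow, the latter from the martingale central limit theorem, provided that $s^2=\sigma^2$.

Since $m'$ also has density $\pi$, equation \eqref{eq:poisson} gives $\E\chi=\kappa$ and
\[
\E\big[(\varphi(m')-\varphi(m))^2\big]=-2\E\big[\varphi(m)(\varphi(m')-\varphi(m))\big]=2\E\big[(1-m-\kappa)\varphi(m)\big].
\]
Moreover, $\E[\chi(\varphi(m')-\varphi(m))]=\E[\Psi(1-m)-(1-m)\varphi(m)]$. Thus
\[
s^2=\kappa+2\E\Psi(1-m)-2\kappa\,\E\varphi(m).
\]
Write $\lambda=\log2$. Integrating separately over $[0,\frac12]$ and $[\frac12,1]$, we find
\begin{align*}
\E\varphi(m)&=\big(2\lambda-1+\tfrac12\lambda^2\big)+\big(2\lambda-1-\tfrac12\lambda^2\big)=4\lambda-2,\\
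\E\Psi(1-m)&=\big(1+\tfrac12\lambda-2\lambda^2\big)+\big(6-\tfrac{17}2\lambda\big)=7-8\lambda-2\lambda^2 .
\end{align*}
Hence $s^2=24-42\lambda+12\lambda^2=\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
The almost sure convergence follows from \eqref{eq:as} and Proposition \ref{prop:G}. For the other claims, let $\ell=(\log\Lambda)^2$ and $D=G(\Lambda+5\ell)-G(\Lambda-6\ell)\geq0$. Proposition \ref{prop:G} gives $\|D\|_1=O(\ell)$ and $\|D\|_4=O(\sqrt\Lambda)$, whence
\[
\|D\|_2\leq\|D\|_1^{1/3}\|D\|_4^{2/3}=o(\sqrt\Lambda).
\]
Set $\Delta=R_M(\X_n')-G(\Lambda)$. On $\Omega_\Lambda$ we have $|\Delta|\leq D+C\ell$, by \eqref{eq:law} and Proposition \ref{prop:comp}. By Lemmas \ref{lem:omega} and \ref{lem:mom},
\[
\|\Delta\mathbf 1_{\Omega_\Lambda^c}\|_2\leq\|\Delta\|_4\,\P(\Omega_\Lambda^c)^{1/4}\leq C\Lambda e^{-c\ell}\longrightarrow0 .
\]
So $\|\Delta\|_1=O(\ell)$ and $\|\Delta\|_2=o(\sqrt\Lambda)$. The mean, the variance and the limit law of $R_M(n)$ now follow from those of $G(\Lambda)$.
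\end{proof}

\section{Convergence of the minimum number of recombinations}
\label{sec:min}

It remains to prove a law of large numbers for $U$. We use two standard facts. First, a locally square integrable martingale whose bracket is almost surely $O(s)$ is almost surely $o(s)$. Second, suppose that two locally finite sets of times have counting functions $A(s)=\alpha s+o(s)$ and $A'(s)=\alpha's+o(s)$. Then the number of pairs, one time in each set, with sum at most $y$ is
\begin{equation}
\label{eq:conv}
\int_{[0,y]}A'(y-s)\,dA(s)=\tfrac12\alpha\alpha'y^2+o(y^2).
\end{equation}

\begin{prop}
\label{prop:U}
Almost surely, $U(y)/y^2\to Z$ as $y\to\infty$.
\end{prop}
\begin{proof}
We have $U(y)=\mathrm{Card}\,\mathcal P(y)+\sum_dU_d(y)$, where $U_d(y)$ counts the pairs $(a,b)\in\mathcal P(y)$ such that $x_a<x_d<x_b$ and $x_d\in B_a\triangle B_b$. Each unordered pair of distinct mutations with $t_a+t_b\leq y$ appears once in $\mathcal P(y)$. So \eqref{eq:conv} gives $\mathrm{Card}\,\mathcal P(y)/y^2\to\theta^2/4$.

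Fix a mutation $d$, and write $x=x_d$ and $p=p(x_d)$. After time $t_d$, the mutations $a$ with $x_a<x$ and $x\in B_a$ occur at rate $\theta xp_d(t)$. By the first fact, their counting function is $\theta xp\,s+o(s)$. The same holds with $x$ replaced by $1-x$ for the condition $x_a>x$, and with $p$ replaced by $1-p$ for the condition $x\notin B_a$. Applying \eqref{eq:conv} to the two ways of having $x\in B_a\triangle B_b$, we get
\[
U_d(y)/y^2\longrightarrow\theta^2x(1-x)\,p(1-p)\qquad\text{almost surely.}
\]

We now justify the summation over $d$. For an integer $T$, let
\[
A_T(y)=\sum_{t_a\leq y}\mathrm{Card}\{d:t_d>T,\ x_d\in B_a\},
\]
so that $\sum_{t_d>T}U_d(y)\leq M(y)A_T(y)$. The compensator of $A_T$ is at most $\theta y\sum_{t_d>T}p_d^*$. By Minkowski's inequality, the mean square of the number of sites of a uniformly chosen ball is at most $(\sum_d\sqrt{p_d^*})^2$ at all times. By \eqref{eq:sqrt}, the bracket of the compensated process is thus $O(y)$. Hence, almost surely,
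\[
\limsup_{y\to\infty}\frac1{y^2}\sum_{t_d>T}U_d(y)\leq\theta^2\sum_{t_d>T}p_d^*,
\]
and the right-hand side tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The almost sure convergence follows from \eqref{eq:as} and Proposition \ref{prop:U}. By Lemma \ref{lem:mom}, it also holds in every $L^q$.

At any given site, the two ancestral lines of a $2$-sample merge after a time of mean $1$, and each of them mutates at rate $\theta/2$. So the point process $X_1\triangle X_2$ has intensity $\theta\,dx$. Since $X_1$ and $X_2$ are independent with law $\mu$ given the urn,
\[
2\,\E\sum_xx(1-x)\,p(x)(1-p(x))=\E\sum_{x\in X_1\triangle X_2}x(1-x)=\frac\theta6 .
\]
This gives $\E Z=\theta^2/4+\theta^3/12$.

Finally, condition on the absence of mutations before time $s$, which has positive probability and is independent of $N$. By \eqref{eq:site}, the conditional mean of $\sum_dp(x_d)$ is $\theta\,\E\int_s^\infty dt/N_t$, which tends to $0$ as $s\to\infty$. So $Z$ takes values arbitrarily close to $\theta^2/4<\E Z$ with positive probability, and it is not constant.
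\end{proof}

\end{document}
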